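\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}

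\begin{document}

\baselineskip=17pt

\title{Factors of inverse limits of homogeneous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Den Eeckhaut and Jamneshan gave a direct proof that factors of ergodic $k$-step pro-nilsystems of $\Z$ are $k$-step pro-nilsystems. We prove this for every acting group, including groups for which the Host--Kra structure theorem fails. We deduce it from a theorem with no nilpotency assumption: if a family of finite-volume homogeneous systems has only homogeneous ergodic joinings, then every factor of an inverse limit of its members is an inverse limit of double coset systems $K\backslash G/\Gamma$ with $K$ compact. This covers all actions generated by unipotent elements and extends Witte's theorem on measurable quotients to inverse limits. For a single transformation, every zero entropy factor of an inverse limit of ergodic homogeneous systems has this form, with no assumption on joinings. We also obtain a disjointness criterion and a topological analogue.
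\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a countable group. A \emph{homogeneous system} is a space $X=G/\Gamma$, where $\Gamma$ is a lattice in a second countable real Lie group $G$, together with its Haar probability measure $m_X$ and the action of $A$ by left translations through a homomorphism $\rho\colon A\to G$. The group $G$ may be disconnected, so actions by affine maps are included. If $X$ is ergodic, then the open subgroup $G^\circ\rho(A)$ acts transitively, and we always assume that $G=G^\circ\rho(A)$. A \emph{$k$-step nilsystem} is a compact homogeneous system whose group $G$ is $k$-step nilpotent, and a \emph{$k$-step pro-nilsystem} is the inverse limit of a sequence of these. For $k=\infty$ we allow nilsystems of unbounded step.

For $A=\Z$, the structure theorem of Host and Kra \cite{hk} implies that ergodic $k$-step pro-nilsystems are closed under factors. The case of a single nilsystem is due to Parry \cite{parry}. Answering a question of Tao and of Host and Kra, Van Den Eeckhaut and Jamneshan \cite{vj} proved factor-closure without the structure theorem; see also \cite{thesis}. Candela and Szegedy \cite[Theorem~5.12]{cs} extended the structure theorem to finitely generated nilpotent groups, so the original route remains available when $A$ is finitely generated. In general it is not, since systems of order $k$ need not be pro-nilsystems even for countable abelian groups; see Shalom \cite{shalom}. Our first result is that factor-closure nevertheless holds.

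\begin{theorem}\label{thm-nil}
Let $A$ be any countable group and let $1\le k\le\infty$. Every factor of an ergodic $k$-step pro-nilsystem of $A$ is a $k$-step pro-nilsystem.
\end{theorem}

One may ask whether nilpotency matters. Following Ratner's work on horocycle flows \cite{ratner-factors}, Witte \cite{witte} showed that the factors of a single ergodic unipotent translation are double coset spaces. Our main theorem extends this description to inverse limits, assuming only that joinings are algebraic.

A map $\psi\colon G/\Gamma\to G'/\Gamma'$ is \emph{affine} if there is a Lie algebra homomorphism $\phi\colon\fg\to\fg'$, its \emph{linear part}, such that
\[
\psi(\exp(v)x)=\exp(\phi v)\psi(x)\qquad(v\in\fg,\ x\in G/\Gamma).
\]
A \emph{double coset system} is a quotient $K\backslash Z$, where $Z=G/\Gamma$ is an ergodic homogeneous system and $K$ is a compact Lie group acting smoothly on $Z$ by affine maps which preserve $m_Z$ and commute with $A$.

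A probability measure on $G/\Gamma$ is \emph{homogeneous} if it is concentrated on one orbit of its stabilizer $S\le G$. If it is also $A$-invariant and ergodic, then it defines a homogeneous system with group $S^\circ\rho(A)$. A closed connected normal subgroup $N\le G$ is \emph{rational} if $N\cap\Gamma$ is a lattice in $N$. In that case $N\backslash X$ is a homogeneous system with group $G/N$.

\begin{definition}
A family $\cF$ of ergodic homogeneous systems \emph{has homogeneous joinings} if every ergodic joining of finitely many of its members, with repetitions allowed, is a homogeneous measure. We then write $\overline\cF$ for the family obtained from $\cF$ by repeatedly forming ergodic joinings of two systems and quotients by rational normal subgroups; see Lemma~\ref{lem:closure}. We call $\cF$ \emph{closed} if it has homogeneous joinings and $\overline\cF=\cF$.
\end{definition}

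\begin{theorem}\label{thm-main}
Suppose that $\cF$ has homogeneous joinings. For an ergodic system $Y$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is a factor of an ergodic joining of countably many members of $\cF$.
\item $Y$ is an inverse limit of double coset systems $K_n\backslash Z_n$ with $Z_n\in\overline\cF$.
\end{enumerate}
In particular, the systems in \textup{(ii)} form a class which is closed under factors, ergodic countable joinings, and inverse limits.
\end{theorem}

Both theorems extend to uncountable groups, and so to flows; see Remark~\ref{rem:uncountable}.

Fix a generating set $\cU$ of $A$, possibly infinite, and call a homogeneous system \emph{unipotent} if $\Ad\rho(u)$ is unipotent for every $u\in\cU$. We call $K\backslash Z$ unipotent if $Z$ is. Examples are nilsystems, horocycle maps, and the linear action of $\mathrm{SL}_n(\Z)$ on $\T^n$. By Ratner's theorem \cite{ratner}, in the form proved by Shah \cite{shah}, the ergodic unipotent systems form a closed family. Hence:

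\begin{corollary}\label{cor:unipotent}
Every factor of an inverse limit of unipotent double coset systems is an inverse limit of unipotent double coset systems.
\end{corollary}

The compact groups cannot be omitted here; see Example~\ref{ex:symmetric}. Theorem~\ref{thm-main} also applies to groups without unipotent elements. If $A\le G$ is finitely generated and the Zariski closure of $\Ad(A)$ is semisimple, Zariski connected and without compact factors, then the ergodic systems $G/\Gamma$ form a family with homogeneous joinings, by the theorem of Benoist and Quint \cite{bq} applied to the powers of $G$. Further examples come from the higher rank diagonalizable actions studied by Einsiedler and Lindenstrauss \cite{el}.

For a single transformation and factors of zero entropy, no assumption on the homogeneous systems is needed.

\begin{theorem}\label{thm-entropy}
Let $A=\Z$, and let $X$ be an inverse limit of arbitrary double coset systems. Every zero entropy factor of $X$ is an inverse limit of unipotent double coset systems.
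\end{theorem}

We do not classify the factors of positive entropy of such an $X$. Example~\ref{ex:cat} shows that they need not be built from the given homogeneous spaces as in Theorem~\ref{thm-main}.

The main theorem also describes how an arbitrary system can be joined to a homogeneous one.

\begin{corollary}\label{cor:disjoint}
Let $\cC$ be a closed family. Every ergodic system $W$ has a largest factor $W_\cC$ which is an inverse limit of systems $K\backslash Z$ with $Z\in\cC$, and every joining of $W$ with a member of $\cC$ is relatively independent over $W_\cC$. In particular, $W$ is disjoint from all members of $\cC$ if and only if it has no non-trivial double coset factor $K\backslash Z$ with $Z\in\cC$.
\end{corollary}

Our last result concerns topological factors.

\begin{theorem}\label{thm-top}
Let $X$ be a topological inverse limit of compact minimal unipotent homogeneous systems. Every topological factor of $X$ is a topological inverse limit of double coset systems $K_n\backslash Z_n$ with $Z_n$ compact, minimal and unipotent. Moreover, for every countable group and every $1\le k\le\infty$, a topological factor of a minimal topological $k$-step pro-nilsystem is a topological $k$-step pro-nilsystem.
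\end{theorem}

For $A=\Z$ and finite $k$, the last assertion follows from the structure theorem of Host, Kra and Maass \cite{hkm} and is proved directly in \cite{vj}. For topological structure theory under finite generation hypotheses, see Gutman, Manners and Varj\'u \cite{gmv}.

\subsection{Outline of the proof of Theorem \ref{thm-main}}

Let $Y$ be a factor of $X=\varprojlim X_i$. The proof in \cite{vj} descends the tower given by the lower central series. At each stage it uses local rigidity, which says that an ergodic self-joining of a nilsystem near the diagonal is a graph. In our setting there is no such tower, and local rigidity can fail; see Example~\ref{ex:dihedral}. We study instead the ergodic components of the relative square over $Y$, as was done by Veech \cite{veech}, del Junco and Rudolph \cite{djr}, and Witte \cite{witte}.

We first divide each $X_i$ by a maximal rational normal subgroup fixing all functions $\E(f\mid X_i)$ with $f\in L^\infty(Y)$. The quotients generate a factor $X'$ containing $Y$. In an ergodic self-joining of $X'$ over $Y$, each finite stage of the second copy is determined up to finitely many choices by some finite stage of the first. Such a relation is described by a finite cover and a map defined on that cover.

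The key point is that only countably many covers occur, even when $A$ is not finitely generated; see Proposition~\ref{prop:countable}. By separability, many pairs of ergodic components are then described by nearby maps on the same cover. Comparing the members of such a pair, we find invariant sets of positive measure in $X'\times_YX'$ which are close to the diagonal on average. It follows that $X'\to Y$ is a compact extension.

The associated compact group extension of $Y$ is again an inverse limit of homogeneous systems. As in \cite{vj}, we enlarge its finite stages so that they become invariant under the compact group, and then average. A chain condition and the Baire category theorem replace local rigidity in this step.

\section{Homogeneous joinings}

All systems are defined on standard probability spaces. We identify factors with invariant sigma-algebras modulo null sets, and use the symbols $\subseteq$ and $\vee$ accordingly. We will use three standard facts.

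\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lift} Given countably many factor maps $X_n\to Y_n$ between ergodic systems, every ergodic joining of the $Y_n$ lifts to an ergodic joining of the $X_n$. Indeed, almost every ergodic component of the relatively independent lift will do.
\item\label{F:closed} Let $\Gamma\le G$ be a lattice. If an orbit $Fx\subseteq G/\Gamma$ of a closed subgroup $F$ carries an $F$-invariant probability measure, then it is a closed submanifold. Its components are finitely many $F^\circ$-orbits of equal mass. A closed connected normal subgroup $N$ is rational if and only if $N\Gamma$ is closed. See \cite[Theorem~1.13]{rag}.
\item\label{F:orbit} If $L,L'\le G$ are closed and $Lx\subseteq L'x$ for some $x\in G/\Gamma$, then $L^\circ\subseteq L'$. Indeed, the stabilizer of $x$ is countable, so $L\cap L'$ has countable index in $L$ and is therefore open in $L$.
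\end{enumerate}

The next result is contained in \cite[Theorems~1.1 and~1.3]{shah}. It is used in the applications, but not in the proof of Theorem~\ref{thm-main}.

\begin{theorem}[Ratner, Shah]\label{thm:shah}
Let $\Gamma$ be a closed subgroup of a Lie group $G$, and let $B\le G$ be generated by $\Ad$-unipotent elements. Every ergodic $B$-invariant probability measure on $G/\Gamma$ is invariant under a closed subgroup $H\supseteq B$ and is supported on a closed $H$-orbit. If $\Gamma$ is a cocompact lattice, then every $B$-orbit closure is the support of such a measure.
\end{theorem}

If $G$ is $k$-step nilpotent, then differentiating the commutator identity gives
\begin{equation}\label{eq:nilpotent}
(\Ad g_1-1)\cdots(\Ad g_k-1)=0\qquad(g_1,\dots,g_k\in G),
\end{equation}
so nilsystems are unipotent. Unipotence, compactness and $k$-step nilpotency all pass to homogeneous joinings and to quotients by rational normal subgroups. Thus the ergodic unipotent systems, the compact ones among them, the ergodic nilsystems, and the ergodic $k$-step nilsystems each form a closed family.

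\begin{lemma}\label{lem:closure}
If $\cF$ has homogeneous joinings, then $\overline\cF$ is well defined and closed. Each of its members is a factor of an ergodic finite joining of members of $\cF$.
\end{lemma}

\begin{proof}
We check that adjoining one new system preserves the homogeneity of joinings. Suppose that we adjoin an ergodic joining $Z$ of two members, with group $H$. An ergodic joining $\eta$ of copies of $Z$ and of old members is also a joining of old members. It is therefore concentrated on an orbit of $S^\circ\rho(A)$, where $S$ is its stabilizer in the product of the old groups. By \ref{F:orbit}, $S^\circ$ lies in the product in which each copy of $Z$ contributes the group $H$. So $\eta$ is homogeneous for that product as well.

Suppose next that we adjoin $N\backslash X$. An ergodic joining involving copies of $N\backslash X$ lifts by \ref{F:lift} to an ergodic joining of old members. The image of the stabilizer of the lift preserves the given joining and has a conull orbit.

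The last assertion follows by induction from \ref{F:lift}.
\end{proof}

Let $\lambda$ be a homogeneous ergodic joining of $X=G/\Gamma$ and $X'=G'/\Gamma'$, with group $H\le G\times G'$. Its \emph{kernel} is the group
\[
N:=\{g'\in G':(e,g')\in H\}^\circ .
\]
We write $\lambda_x$ for the conditional law of the second coordinate given that the first is $x$.

\begin{lemma}\label{lem:kernel}
The group $H$ projects onto $G$ and onto $G'$, and $N$ is a rational normal subgroup of $G'$. There is $m\ge1$ such that almost every $\lambda_x$ is the average of the $N$-invariant probability measures on $m$ distinct closed $N$-orbits.
\end{lemma}

\begin{proof}
The projection of $H$ to $G$ has a conull orbit in $X$, so it has full dimension and contains $G^\circ$. It also contains $\rho(A)$, so it equals $G$. The same applies to $G'$. Since $H$ normalizes $\{e\}\times N$, the group $N$ is normal in $G'$.

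For $z=(x,x')\in\supp\lambda$, consider the stabilizers $H_z\le H_x\le H$. The projection $\supp\lambda\to X$ is the map $H/H_z\to H/H_x$. By \cite[Lemma~1.6]{rag}, the fiber $H_x/H_z$ has an $H_x$-invariant probability measure, and these measures disintegrate $\lambda$. The stabilizer of $x$ in $G$ is discrete, so $H_x^\circ=\{e\}\times N$. Now \ref{F:closed} gives the description of $\lambda_x$. The number $m$ is constant because $H$ permutes the fibers transitively. Finally, $N$ is normal and has an orbit of finite volume, so it is rational.
\end{proof}

We say that $\lambda$ is \emph{finite over $X$} if $N$ is trivial. Equivalently, the measures $\lambda_x$ are finitely supported, or again $\dim H=\dim G$.

\begin{lemma}[Chain condition]\label{lem:chain}
Let $\cC$ be a closed family. Let $U$ and $V_1\subseteq V_2\subseteq\cdots$ be factors of an ergodic system, all belonging to $\cC$, and put $V=\bigvee_nV_n$. Then for all sufficiently large $n$,
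\[
\E(h\mid V_n)=\E(h\mid V)\qquad\text{for every }h\in L^\infty(U).
\]
In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $U\subseteq V$, then $U\subseteq V_n$ for some $n$;
\item if $V\subseteq U$, then $V=V_n$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the factor map to $U$, and let $\tau_n$ be the conditional law of $u$ given $V_n$. By Lemma~\ref{lem:kernel}, $\tau_n$ is almost surely equidistributed on $m_n$ closed orbits of a connected group $N_n$, where $m_n$ and $N_n$ are deterministic. Almost surely $u\in\supp\tau_n$, and $\tau_n$ is $V_{n+1}$-measurable. Hence $\supp\tau_{n+1}\subseteq\supp\tau_n$ almost surely.

By \ref{F:orbit}, the groups $N_n$ decrease, so they are eventually constant. From then on the numbers $m_n$ do not increase, so they are eventually constant too. Thus $\tau_{n+1}=\tau_n$ for all large $n$, and the identity follows from martingale convergence. For (a), apply it to all $h\in L^\infty(U)$. For (b), apply it to all $h\in L^\infty(V)$.
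\end{proof}

\section{Countability of finite covers}

The following example shows that the local rigidity theorem of \cite{vj} does not extend to all families with homogeneous joinings.

\begin{example}\label{ex:dihedral}
Embed the infinite dihedral group $A$ densely in $G=\T\rtimes\{\pm1\}$, and let it act on $\T=G/\{\pm1\}$. Every ergodic finite self-joining is the invariant measure on an orbit of the diagonal copy of $G$, and so is homogeneous. For $0<t<1/2$, the ergodic self-joining supported on $\{(x,x\pm t):x\in\T\}$ is not a graph. These joinings tend to the diagonal as $t\to0$.
\end{example}

Our substitute concerns pairs of joinings. Fix ergodic homogeneous systems $X=G/\Gamma$ and $X'=G'/\Gamma'$, defined by homomorphisms $\rho$ and $\rho'$. Let $J$ be the set of their homogeneous ergodic joinings which are finite over $X$. We begin by parametrizing $J$.

Let $\widetilde G$ be the universal cover of $G^\circ$. Conjugation by $\rho(A)$ lifts to $\widetilde G$, and we put $\widehat G=\widetilde G\rtimes A$, with $A$ discrete. This group maps onto $G$ with discrete kernel, so $X=\widehat G/\widehat\Gamma$ for a countable discrete subgroup $\widehat\Gamma$.

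Let $\lambda\in J$ have group $H$. By Lemma~\ref{lem:kernel}, $\Lie H$ is the graph of a surjective homomorphism $\phi\colon\fg\to\fg'$, which intertwines $\Ad\rho$ and $\Ad\rho'$. Hence there is a homomorphism $\Phi\colon\widehat G\to G'$ with derivative $\phi$ and with $\Phi|_A=\rho'$. The resulting map $\widehat G\to G\times G'$ has image $H$. Choose $g'\in G'$ with $(e\Gamma,g'\Gamma')\in\supp\lambda$, and set
\begin{equation}\label{eq:Lambda}
\Lambda_\lambda:=\{\gamma\in\widehat\Gamma:g'^{-1}\Phi(\gamma)g'\in\Gamma'\},
\qquad
\psi_\lambda(g\Lambda_\lambda):=\Phi(g)g'\Gamma'.
\end{equation}
Let $p\colon\widehat G/\Lambda_\lambda\to X$ be the projection. Then $(p,\psi_\lambda)$ identifies $\widehat G/\Lambda_\lambda$ with $\supp\lambda$. Thus $p$ is a cover of degree $m$, the map $\psi_\lambda$ is affine and $A$-equivariant, and
\begin{equation}\label{eq:fibers}
\lambda_x=\frac1m\sum_{z\in p^{-1}(x)}\delta_{\psi_\lambda(z)}.
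\end{equation}
For a graph joining we have $m=1$, which gives the following familiar consequence.

\begin{lemma}\label{lem:affine}
A factor map between two members of a closed family agrees almost everywhere with an affine map with surjective linear part. \qed
\end{lemma}

If $A$ is not finitely generated, then $\widehat\Gamma$ may have uncountably many subgroups of finite index. We will show that only countably many arise in \eqref{eq:Lambda}.

\begin{lemma}\label{lem:analytic}
Let $M$ be a second countable real analytic manifold. Let $F_s\colon M\to M_s$, $s\in S$, be countably many analytic maps to analytic manifolds, and let $y_s\in M_s$. Then the set
\[
S(\theta):=\{s\in S:F_s(\theta)=y_s\}
\]
takes only countably many values as $\theta$ ranges over $M$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$. We may assume that $M$ is connected, and the case of a point is clear. If $F_s^{-1}(y_s)\ne M$, then this set is locally contained in the zero set of a non-zero analytic function $f$ on a connected chart. That zero set is covered by the analytic hypersurfaces
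\[
\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\neq0\},
\]
where $\alpha$ ranges over all multi-indices. Hence $S(\theta)$ is constant outside a countable union of analytic hypersurfaces. Apply the induction hypothesis to each of them.
\end{proof}

\begin{proposition}\label{prop:countable}
Only countably many groups $\Lambda_\lambda$ occur for $\lambda\in J$. Consequently, if $d$ is a bounded compatible metric on $X'$ and $\eps>0$, then $J$ is a union of countably many classes with the following property. Whenever $\lambda,\lambda'$ lie in the same class, the measure
\[
\int_X\lambda_x\otimes\lambda'_x\,dm_X(x)
\]
dominates a positive multiple of an $A$-invariant probability measure $\eta$ on $X'\times X'$ with $\int d\,d\eta<\eps$.
\end{proposition}

\begin{proof}
For each $\gamma\in\widehat\Gamma$, fix an expression $\gamma=\exp(v_1)\cdots\exp(v_r)a$ with $v_j\in\fg$ and $a\in A$. For an arbitrary linear map $\phi\colon\fg\to\fg'$ and $g'\in G'$, put
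\[
F_\gamma(\phi,g'):=g'^{-1}\exp(\phi v_1)\cdots\exp(\phi v_r)\rho'(a)g'.
\]
This is an analytic map $\Hom_\R(\fg,\fg')\times G'\to G'$. If $(\phi,g')$ are the parameters of $\lambda$, then $\Lambda_\lambda$ is determined by the set of pairs $(\gamma,\gamma')\in\widehat\Gamma\times\Gamma'$ with $F_\gamma(\phi,g')=\gamma'$. The first assertion therefore follows from Lemma~\ref{lem:analytic}.

Fix one of these groups $\Lambda$, and let $m_\Lambda$ be the Haar probability measure of $\widehat G/\Lambda$. The space of measurable maps $\widehat G/\Lambda\to X'$ is separable for the metric $\int d(\psi,\psi')\,dm_\Lambda$. So the joinings with $\Lambda_\lambda=\Lambda$ fall into countably many classes, within each of which the maps $\psi_\lambda$ are at distance less than $\eps$. For $\lambda,\lambda'$ in one class, let $\eta=(\psi_\lambda,\psi_{\lambda'})_*m_\Lambda$. By \eqref{eq:fibers},
\[
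\lambda_x\otimes\lambda'_x\ge\frac1{m^2}\sum_{z\in p^{-1}(x)}\delta_{(\psi_\lambda(z),\psi_{\lambda'}(z))},
\]
and the right-hand side integrates to $\eta/m$.
\end{proof}

\section{The case of a compact group extension}

We next treat quotients by compact groups of automorphisms. The idea of enlarging the finite stages and then averaging is taken from \cite[Section~4]{vj}.

\begin{proposition}\label{prop:special}
Let $\cC$ be a closed family, and let $Z=\bigvee_nW_n$, where $W_1\subseteq W_2\subseteq\cdots$ belong to $\cC$. Let a compact metrizable group $K$ act on $Z$ by automorphisms, strongly continuously on $L^2(Z)$, and let $Y$ be the factor of $K$-invariant sets. Then
\[
Z_n:=\bigvee_{t\in K}tW_n
\]
is the join of finitely many of the factors $tW_n$, and so belongs to $\cC$. The group $K$ acts on $Z_n$ smoothly through a compact Lie group $K_n$ of affine maps, and $Y=\varprojlim K_n\backslash Z_n$.
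\end{proposition}

\begin{proof}
Fix $n$. The sets $Q_l=\{t\in K:tW_n\subseteq W_l\}$ are closed by strong continuity, and they cover $K$ by Lemma~\ref{lem:chain}(a). By the Baire category theorem, some $Q_l$ has non-empty interior. Thus $K=RQ_l$ for a finite set $R$, and
\[
Z_n\subseteq\bigvee_{r\in R}rW_l\in\cC .
\]
Let $(t_j)$ be dense in $K$. The factors $t_1W_n\vee\dots\vee t_jW_n$ belong to $\cC$ and increase to $Z_n$. By Lemma~\ref{lem:chain}(b), one of them equals $Z_n$.

By Lemma~\ref{lem:affine}, each $t\in K$ acts on $Z_n$ by an affine map. This map is unique because Haar measure has full support. We obtain a homomorphism from $K$ to the Polish group of measure-preserving homeomorphisms of $Z_n$, with the compact-open topology. That group injects continuously into the Polish group of automorphisms of the probability space $Z_n$. By the Lusin--Souslin theorem our homomorphism is Borel, and hence it is continuous. Its image $K_n$ is a compact group of diffeomorphisms of a manifold with finitely many components. By the theorems of Bochner and Montgomery \cite[Sections~5.1 and~5.2]{mz}, it is a Lie group acting smoothly.

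Finally, let $f\in L^2(Y)$. Since $Z_n$ is $K$-invariant, so is the function $\E(f\mid Z_n)$. It is therefore a function on $K_n\backslash Z_n$, and it converges to $f$ as $n\to\infty$. Hence the factors $K_n\backslash Z_n=Z_n\cap Y$ increase to $Y$.
\end{proof}

\begin{example}\label{ex:symmetric}
Let $X$ be the time-one map of a horocycle flow on a compact quotient, and let $Y$ be the quotient of the ergodic system $X\times X$ by the flip. Then $Y$ is not an inverse limit of unipotent homogeneous systems. Otherwise it would itself be such a system, by Lemma~\ref{lem:chain}(b). The factor map $\psi\colon X\times X\to Y$ would be affine by Lemma~\ref{lem:affine}. Its graph joining is finite over both coordinates, so $\psi$ would be a local diffeomorphism. This contradicts the identity $\psi(x,x')=\psi(x',x)$ near the diagonal.
\end{example}

\section{Proof of Theorem \ref{thm-main}}

Let $\pi\colon(X,\mu)\to Y$ be a factor map, and let $(\mu_y)$ be the disintegration of $\mu$. For $\Theta\in L^\infty(\mu\times_Y\mu)$ and $f\in L^\infty(\mu)$, write
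\[
(\Theta*f)(x):=\int\Theta(x,x')f(x')\,d\mu_{\pi(x)}(x').
\]
We use the classical description of compact extensions; see \cite{furstenberg,zimmer} and \cite[Chapters~3 and~9]{glasner}.

\begin{theorem}[Furstenberg, Zimmer]\label{thm:fz}
Suppose that $X$ is ergodic and that the functions $\Theta*f$, with $\Theta$ invariant under $A$, generate the sigma-algebra of $X$. Then there are a compact metrizable group $K$, a closed subgroup $L$, and an ergodic skew product $Y\times_cK$ such that $X$ is isomorphic over $Y$ to $Y\times_cK/L$.
\end{theorem}

We prove the following more precise form of the main implication. Its last assertion is needed only for Theorem~\ref{thm-top}.

\begin{theorem}\label{thm:precise}
Let $\cC$ be a closed family, let $X=\varprojlim X_i$ with $X_i\in\cC$, and let $Y\subseteq X$ be a factor. Then some ergodic extension $\Omega$ of $X$ has increasing factors $Z_n\in\cC$, with double coset quotients $K_n\backslash Z_n$ which increase to $Y$. For each $n$, the joining of $X_j$ and $Z_n$ in $\Omega$ is finite over $X_j$ for all large $j$.
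\end{theorem}

\begin{proof}
\emph{Step 1: removing normal subgroups.}
Write $X_i=G_i/\Gamma_i$. Among the rational normal subgroups of $G_i$ which fix $\E(f\mid X_i)$ for every $f\in L^\infty(Y)$, choose one of maximal dimension, say $N_i$. Put $U_i=N_i\backslash X_i\in\cC$. Then
\[
\E(f\mid U_i)=\E(f\mid X_i)\qquad(f\in L^\infty(Y)).
\]
By \ref{F:closed}, the preimage in $G_i$ of a rational normal subgroup of $G_i/N_i$ is rational. So by maximality, no non-trivial rational normal subgroup of $G_i/N_i$ fixes all the functions $\E(f\mid U_i)$.

Put $V_n=U_1\vee\dots\vee U_n\in\cC$ and $X'=\bigvee_nV_n$, and note that $V_n\subseteq X_n$. Since $\E(f\mid X_i)\to f$, we have $Y\subseteq X'$. Denote the measure of $X'$ by $\mu$, and the factor maps from $X'$ to $U_i$, $V_n$ and $Y$ by $u_i$, $v_n$ and $\pi$.

\smallskip
\emph{Step 2: self-joinings over $Y$ are finite at each stage.}
Fix $i$, and write $U=U_i$ and $u=u_i$. Let $\lambda$ be an ergodic self-joining of $X'$ over $Y$, so that $\pi(x)=\pi(x')$ for $\lambda$-almost all $(x,x')$. Let $\tau_x^\lambda$ be the conditional law of $u(x')$ given $x$.

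Apply Lemma~\ref{lem:chain} in $(X'\times X',\lambda)$, with the $V_n$ on the first coordinate and $U$ on the second. For some $n$, the measure $\tau_x^\lambda$ equals the conditional law of $u(x')$ given $v_n(x)$. Let $N$ be the kernel of the joining $(v_n\times u)_*\lambda$. Then $\tau^\lambda_x$ is $N$-invariant for almost every $x$. For $f\in L^\infty(Y)$, $h\in C_c(U)$ and $g\in N$, we obtain
\begin{align*}
\int f(x')h(gu(x'))\,d\mu(x')
&=\int f(x)h(gu(x'))\,d\lambda(x,x')\\
&=\int f(x)h(u(x'))\,d\lambda(x,x')
=\int f(x')h(u(x'))\,d\mu(x').
\end{align*}
Thus $N$ fixes every $\E(f\mid U)$. It is rational and normal by Lemma~\ref{lem:kernel}, and so it is trivial by Step~1. In other words, $(v_n\times u)_*\lambda$ is finite over $V_n$.

\smallskip
\emph{Step 3: invariant sets near the diagonal.}
Let $d$ be a bounded compatible metric on $U$, let $\eps>0$, and put
\[
\sigma:=(u\times u)_*(\mu\times_Y\mu).
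\]
Let $D\in L^\infty(\sigma)$ be the conditional expectation of $d$ on the $A$-invariant sets. We claim that $E:=\{D<\eps\}$ has positive $\sigma$-measure.

Let $\mu\times_Y\mu=\int\lambda\,dP(\lambda)$ be the ergodic decomposition. Almost every $\lambda$ is an ergodic self-joining of $X'$ over $Y$. Choose $\tau^\lambda_x$ jointly measurable in $(\lambda,x)$, and set
\[
\sigma_{\lambda,\lambda'}:=\int\tau_x^\lambda\otimes\tau_x^{\lambda'}\,d\mu(x).
\]
Since $\int\tau_x^\lambda\,dP(\lambda)=u_*\mu_{\pi(x)}$ for almost every $x$, we have
\begin{equation}\label{eq:sigma}
\sigma=\iint\sigma_{\lambda,\lambda'}\,dP(\lambda)\,dP(\lambda').
\end{equation}
Sort the joinings $\lambda$ first by the integer $n$ from Step~2, and then by the class of $(v_n\times u)_*\lambda$ in Proposition~\ref{prop:countable}. This gives countably many sets, so one of them, say $J_0$, has positive outer $P$-measure. For all $\lambda,\lambda'\in J_0$, the measure $\sigma_{\lambda,\lambda'}$ dominates a positive multiple of an invariant probability measure $\eta$ with $\int d\,d\eta<\eps$.

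Suppose that $\sigma(E)=0$. By the Alaoglu--Birkhoff mean ergodic theorem, there are finite convex combinations $d_l$ of $A$-translates of $d$ which converge to $D$ in $L^2(\sigma)$. Passing to a subsequence, we may assume that they converge almost everywhere. The Borel set $B=\{\liminf_l d_l\ge\eps\}$ is then $\sigma$-conull. By \eqref{eq:sigma}, $\sigma_{\lambda,\lambda'}(B)=1$ for almost every pair $(\lambda,\lambda')$. Since $J_0$ meets every conull set, Fubini's theorem lets us choose first $\lambda\in J_0$ and then $\lambda'\in J_0$ with $\sigma_{\lambda,\lambda'}(B)=1$. The corresponding measure $\eta$ satisfies $\eta(B)=1$. By invariance and Fatou's lemma,
\[
\int d\,d\eta=\liminf_l\int d_l\,d\eta\ge\eps .
\]
This contradiction proves the claim.

\smallskip
\emph{Step 4: the extension $X'\to Y$ is compact.}
The function
\[
\Theta(x,x'):=\sigma(E)^{-1}1_E(u(x),u(x'))
\]
is bounded, non-negative and invariant, with integral $1$. By ergodicity, $\Theta*1=1$. If $h\colon U\to\R$ is $1$-Lipschitz, it follows that
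\[
\|\Theta*(h\circ u)-h\circ u\|_{L^1(\mu)}
\le\frac1{\sigma(E)}\int_Ed\,d\sigma
=\frac1{\sigma(E)}\int_ED\,d\sigma\le\eps .
\]
Since $\eps$, $h$ and $i$ are arbitrary, Theorem~\ref{thm:fz} applies to $X'\to Y$.

\smallskip
\emph{Step 5: passing to the group extension.}
We now have $Y\subseteq X'\subseteq\widetilde X$, where $\widetilde X=Y\times_cK$ is ergodic. The group $K$ acts on $\widetilde X$ by right translations in the fibers, and $Y$ is the factor of $K$-invariant sets. Choose a dense sequence $(t_j)$ in $K$ with $t_1=e$, and put
\[
W_n:=t_1V_n\vee\dots\vee t_nV_n\in\cC .
\]
Then $Z=\bigvee_nW_n=\bigvee_{t\in K}tX'$ is $K$-invariant and contains $Y$. Proposition~\ref{prop:special} gives increasing factors $Z_n\in\cC$ with $Y=\varprojlim K_n\backslash Z_n$. By \ref{F:lift}, there is an ergodic joining $\Omega$ of $X$ and $\widetilde X$ over $X'$.

Each $Z_n$ is the join of finitely many factors $tU_i$. The two copies $X'$ and $tX'$ form an ergodic self-joining of $X'$ over $Y$. By Step~2, the conditional law of $tU_i$ given $V_j$ is finitely supported for large $j$. The same then holds for $Z_n$. It remains true when we condition on the larger factor $X_j$, which proves the last assertion.
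\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An ergodic joining of countably many members of $\cF$ is an inverse limit of members of the closed family $\overline\cF$. So (i) implies (ii) by Theorem~\ref{thm:precise}. The class defined by (i) is closed under factors. By \ref{F:lift}, it is also closed under ergodic countable joinings, and in particular under inverse limits. It contains $\overline\cF$ by Lemma~\ref{lem:closure}. Hence (ii) implies (i), and the closure properties follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Let $W_\cC$ be the join of all double coset factors $K\backslash Z$ of $W$ with $Z\in\cC$. By separability it is the join of countably many of them, so it has the required form by Theorem~\ref{thm-main}.

We now use the infinite self-joining argument of Lema\'nczyk, Parreau and Thouvenot \cite{lpt}. Let $\lambda=\int\delta_w\otimes\lambda_w\,dw$ be a joining of $W$ with $X\in\cC$. Under the invariant measure $\int\delta_w\otimes\lambda_w^{\otimes\N}\,dw$ on $W\times X^\N$, the empirical measures of the $X$-coordinates converge almost surely to $\lambda_w$. Almost every ergodic component is a joining of $W$ and countably many copies of $X$ with the same property. Thus the factor of $W$ generated by $w\mapsto\lambda_w$ is a factor of an ergodic countable self-joining of $X$. By Theorem~\ref{thm-main}, it is contained in $W_\cC$. This is the asserted relative independence. The disjointness criterion follows, since systems with a non-trivial common factor are not disjoint.
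\end{proof}

\begin{remark}\label{rem:uncountable}
In Theorems~\ref{thm-nil} and~\ref{thm-main}, the group $A$ may be uncountable. Each instance involves only countably many homomorphisms $\rho_i\colon A\to G_i$. Choose a countable subgroup $A_0$ whose image in $\prod_iG_i$ is dense in that of $A$. By continuity, $A_0$ and $A$ have the same joinings, factors and equivariant maps on these systems. Stabilizers of measures are closed, so the same holds for all systems obtained by the two operations defining $\overline\cF$. It therefore suffices to apply the theorems to $A_0$.
\end{remark}

\begin{example}\label{ex:cat}
Some hypothesis on joinings is needed in Theorem~\ref{thm-main}. Let $X$ be an automorphism of $\T^2$ with eigenvalues $\beta^{\pm1}$, where $\beta>1$. A system $Z$ obtained from $X$ by homogeneous ergodic joinings and rational quotients is an affine map of a finite union of tori, whose linear part has only the eigenvalues $\beta^{\pm1}$. So $Z$ is finite or has entropy at least $\log\beta$. The same holds for $K\backslash Z$, as compact extensions preserve entropy. By Sinai's theorem, $X$ has a Bernoulli factor with entropy in $(0,\log\beta)$, and this factor is not an inverse limit of such systems.
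\end{example}

\section{Proof of Theorem \ref{thm-nil}}

The ergodic $k$-step nilsystems form a closed family, and so do all ergodic nilsystems. Theorem~\ref{thm-nil} therefore follows from Theorem~\ref{thm-main} and the next proposition.

\begin{proposition}\label{prop:nil}
Let $K\backslash Z$ be a double coset system, where $Z=G/\Gamma$ is a $k$-step nilsystem and $k<\infty$. Then $K\backslash Z$ is isomorphic to a $k$-step nilsystem, by a measure-preserving homeomorphism.
\end{proposition}

\begin{proof}
We first show that the linear parts $\phi_t$, $t\in K$, are trivial. They form a compact group which commutes with $\Ad\rho(A)$. Let $V=\fg/[\fg,\fg]$. For $\ell\in V^*$, write $a^*\ell=\ell\circ\Ad\rho(a)$ and $t^*\ell=\ell\circ\phi_t$.

For a component $C$ of $Z$, let $P_C$ be the set of $\ell\in V^*$ for which there is a continuous map $\theta\colon C\to\T$ with
\begin{equation}\label{eq:theta}
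\theta(\exp(v)x)=\theta(x)+\ell(v)\qquad(v\in\fg).
\end{equation}
Such a map is unique up to a constant. The component $C$ is the quotient of the universal cover of $G^\circ$ by a lattice. By Malcev's theory \cite[Chapter~II]{rag}, the image of that lattice in $V$ is a lattice, and $P_C$ is its dual.

We have $a^*P_{aC}=P_C$ for $a\in A$. Some power of $a$ preserves $C$, so some power of $a^*$ is rational with respect to $P_C$. Since $a^*$ is unipotent, it is itself rational. As $A$ permutes the finitely many components transitively, the lattices $P_C$ are commensurable. Hence $P=\bigcap_CP_C$ is a lattice in $V^*$, and it is invariant under $A$ and $K$. Let $P^A$ be the subgroup of $A$-fixed elements.

We claim that $K$ acts trivially on $P^A$. Fix a component $C$ and a point $x\in C$, and let $A_0$ be the normal subgroup of finite index in $A$ which preserves every component. For $\ell\in P^A$, choose $\theta\colon Z\to\T$ satisfying \eqref{eq:theta}. Then $\theta\circ a-\theta$ is locally constant for every $a\in A$. So the formula
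\[
\chi_\ell(a):=\theta(ax)-\theta(x)\qquad(a\in A_0)
\]
defines a homomorphism $\ell\mapsto\chi_\ell$ from $P^A$ to $\Hom(\rho(A_0),\T)$. This homomorphism is injective. Indeed, if $\chi_\ell=0$, then $\theta|_C$ is $A_0$-invariant. Since $A_0$ has only finitely many ergodic components and $\theta$ is continuous, $\theta|_C$ is constant, and so $\ell=0$.

Given $t\in K$, choose $b\in A$ with $tC=bC$. The map $\theta\circ t$ satisfies \eqref{eq:theta} for $t^*\ell$. Using the local constancy of $\theta\circ a-\theta$ and of $\theta\circ b-\theta$, we get
\[
\chi_{t^*\ell}(a)=\theta(atx)-\theta(tx)=\theta(abx)-\theta(bx)=\chi_\ell(b^{-1}ab)
\qquad(a\in A_0).
\]
Therefore $\chi_{(t^*-1)\ell}(a)=\chi_\ell(b^{-1}aba^{-1})$. Since $\rho(A)$ is $k$-step nilpotent, iteration gives $(t^*-1)^k=0$ on $P^A$. A unipotent element of a compact linear group is trivial, so the claim follows.

The compact group $K$ acts on the lattice $P$ through a finite group $\overline K$. The subgroup
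\[
P':=\Bigl\{\ell\in P:\sum_{t\in\overline K}t^*\ell=0\Bigr\}
\]
is $A$-invariant, and $P'\cap P^A=0$ by the claim. By \eqref{eq:nilpotent}, every non-zero $A$-invariant subgroup of $V^*$ contains a non-zero fixed vector. Hence $P'=0$. Since $t^*\ell-\ell\in P'$ for all $\ell\in P$, each $\phi_t$ is trivial on $V$. As $\fg$ is nilpotent, $\phi_t$ is then unipotent, and so it is trivial by compactness.

Thus $K$ commutes with $G=G^\circ\rho(A)$, and $K\backslash Z=G/\Lambda$ for a closed subgroup $\Lambda\supseteq\Gamma$. If $g\in\Lambda$, then the point $g\Gamma$ lies in the $K$-orbit of $e\Gamma$ and has the same stabilizer in $G$. So $\Lambda$ normalizes $\Gamma$, and $\Lambda^\circ$ centralizes $\Gamma$. For $v\in\Lie\Lambda$, the map $g\mapsto\Ad(g)v$ therefore factors through the compact space $Z$. The polynomial $n\mapsto\Ad(g^n)v$ is thus bounded, and hence constant. It follows that $\Lambda^\circ$ is central, and
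\[
K\backslash Z=(G/\Lambda^\circ)/(\Lambda/\Lambda^\circ)
\]
is a $k$-step nilsystem.
\end{proof}

\section{Proof of Theorem \ref{thm-entropy}}

In this section $A=\Z$. We write $\Pi(X)$ for the Pinsker factor of $X$, that is, its largest factor of zero entropy. Recall that the Pinsker factor of a finite-valued process is its tail sigma-algebra, and that $\Pi(\varprojlim X_i)=\varprojlim\Pi(X_i)$; see \cite[Chapter~18]{glasner}. The next lemma combines known arguments; compare Dani \cite{dani} and Witte \cite{witte-entropy}.

\begin{lemma}\label{lem:pinsker}
The Pinsker factor of an ergodic homogeneous $\Z$-system is a factor of an ergodic unipotent homogeneous system.
\end{lemma}

\begin{proof}
Let the system be translation by $a$ on $X=G/\Gamma$. Decompose $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ according to whether the eigenvalues of $\Ad a$ have modulus less than, equal to, or greater than $1$.

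Let $g\in\exp\fg^-$, and let $\xi$ be a partition generated by finitely many relatively compact smooth balls. Since $a^nga^{-n}\to e$ exponentially fast,
\[
\sum_{n\ge0}m_X\{x:\xi(a^nx)\ne\xi(a^ngx)\}<\infty .
\]
So $g$ fixes, modulo null sets, every set in the tail of the process defined by $\xi$. Letting $\xi$ run through an increasing generating sequence, we see that $g$ fixes every set in $\Pi(X)$. The same holds for $\exp\fg^+$, by considering $a^{-1}$.

The subalgebra generated by $\fg^-$ and $\fg^+$ is normalized by $\fg^0$ and by $a$. Hence the closed subgroup $M$ generated by $\exp\fg^\pm$ is normal in $G$. It follows that $\Pi(X)$ is a factor of $X_1:=G/\overline{M\Gamma}$.

Let $L$ be the universal cover of $(G/M)^\circ$, which acts on $X_1$ with open orbits. The automorphism of $\Lie L$ induced by $a$ has all eigenvalues of modulus $1$. Write its Jordan decomposition in $\Aut(\Lie L)=\Aut(L)$ as $su$, with $s$ semisimple and $u$ unipotent. The closure $C$ of $\langle s\rangle$ is a compact abelian Lie group commuting with $u$. On $X_1\times C$, define
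\[
T(x,c)=(ax,sc),\qquad g\cdot(x,c)=(c(g)x,c),\qquad t\cdot(x,c)=(x,ct^{-1}),
\]
for $g\in L$ and $t\in C$. These transformations satisfy
\[
tgt^{-1}=t(g),\qquad TgT^{-1}=u(g),\qquad Tt=tT .
\]
They thus define a transitive action of $L\rtimes(C\times\Z)$, where the generator $T$ of $\Z$ acts on $L$ by $u$. In this group $T$ is $\Ad$-unipotent.

Take an ergodic component of the product measure which projects to the invariant measure of $X_1$. By Theorem~\ref{thm:shah}, it is the invariant measure on an orbit $H/\Delta$, where $H$ is a closed subgroup containing $T$ and $\Delta\le H$ is closed. The map $h\Delta\mapsto\Ad(h)\Lie\Delta$ is continuous and equivariant, with values in a Grassmannian. There every forward orbit of a unipotent map converges, so every recurrent point is fixed. By Poincar\'e recurrence and ergodicity, the map is constant. Hence $\Delta^\circ$ is normal in $H$, and $(H/\Delta^\circ)/(\Delta/\Delta^\circ)$ is an ergodic unipotent homogeneous system extending $X_1$.
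\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-entropy}]
Write $X=\varprojlim K_i\backslash Z_i$. A zero entropy factor $Y$ is contained in $\Pi(X)=\varprojlim\Pi(K_i\backslash Z_i)$. Each $\Pi(K_i\backslash Z_i)$ is a factor of $\Pi(Z_i)$, and so of an ergodic unipotent homogeneous system, by Lemma~\ref{lem:pinsker}. By \ref{F:lift}, $Y$ is a factor of an ergodic joining of these systems. Now apply Theorem~\ref{thm-main}.
\end{proof}

\section{Proof of Theorem \ref{thm-top}}

As in \cite[Section~6]{vj}, we deduce the topological statement from the measurable one. Theorem~\ref{thm:shah} takes the place of distality.

By Theorem~\ref{thm:shah} and \ref{F:orbit}, an ergodic measure on a compact unipotent homogeneous system is determined by its support. Hence every orbit closure is the support of exactly one ergodic measure. In particular, such a system is uniquely ergodic if it is minimal.

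\begin{lemma}\label{lem:top}
Let $W$ be a topological inverse limit of compact minimal unipotent homogeneous systems $W_n$, with its unique invariant measure. If two topological factor maps $\pi_1,\pi_2$ of $W$ generate the same sigma-algebra modulo null sets, then they have the same fibers.
\end{lemma}

\begin{proof}
Suppose that $\pi_1(w)=\pi_1(w')$, and let $O$ be the orbit closure of $(w,w')$. Its image in $W_n\times W_n$ is the support of a unique ergodic measure. By uniqueness these measures are consistent, so they define an invariant measure $\lambda$ with support $O$. By unique ergodicity, $\lambda$ is a self-joining of $W$.

The two coordinates have the same image under $\pi_1$ throughout $O$. Since $\pi_2$ is almost everywhere a function of $\pi_1$, they have the same image under $\pi_2$ at $\lambda$-almost every point. By continuity this holds on all of $O$, so $\pi_2(w)=\pi_2(w')$. The converse is symmetric.
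\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-top}]
Write $X=\varprojlim X_i$, equip it with its unique invariant measure, and let $Y$ be a topological factor. Apply Theorem~\ref{thm:precise} to the closed family of compact ergodic unipotent systems. Choose $j(1)<j(2)<\cdots$ so that the joining $W_n:=X_{j(n)}\vee Z_n$ is finite over $X_{j(n)}$.

We claim that $W_n$ is minimal. Let $H$ be its group. An orbit closure in $W_n$ is the support of an ergodic homogeneous measure, with group $H'\le H$. This measure projects to the Haar measure of the uniquely ergodic system $X_{j(n)}$. Hence
\[
\dim H'\ge\dim X_{j(n)}=\dim H .
\]
So $H'$ contains $H^\circ$ and the image of $A$, which gives $H'=H$ and proves the claim.

By Lemma~\ref{lem:affine}, all the factor maps between the systems $W_n$, $X_{j(n)}$ and $Z_n$ have continuous versions. Identities between continuous maps which hold almost everywhere hold everywhere, since Haar measures have full support. In particular, $Z_n$ is minimal, and the maps $Z_{n+1}\to Z_n$ descend to the quotients by $K_{n+1}$ and $K_n$. The topological inverse limit $W=\varprojlim W_n$ thus has topological factor maps
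\[
\pi_1\colon W\to X\to Y,\qquad\pi_2\colon W\to\varprojlim K_n\backslash Z_n .
\]
They generate the same sigma-algebra by Theorem~\ref{thm:precise}, so they have the same fibers by Lemma~\ref{lem:top}. By compactness, $Y$ is topologically isomorphic to $\varprojlim K_n\backslash Z_n$.

If $X$ is a $k$-step pro-nilsystem, use instead the closed family of ergodic $k$-step nilsystems, or of all ergodic nilsystems when $k=\infty$. Proposition~\ref{prop:nil} then identifies each $K_n\backslash Z_n$ with a nilsystem of the required step.
\end{proof}

\end{document}
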